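\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{rem}[prop]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Var}{Var}

\title[]{Two-dimensional attractive growth and Wolf's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wolf's criterion predicts the fluctuations of a growing two-dimensional
interface from its speed $v(\rho)$, viewed as a function of the slope:
power laws when $\det D^2v>0$, logarithms otherwise. We show that both
predictions fail for attractive, finite-range dynamics driven by
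independent noise, if the unit cell may carry several heights. This
happens even though all the heights obey one and the same
Hamilton-Jacobi equation. With three heights per cell, any Lipschitz
speed can be combined with the fluctuations of any attractive one-layer
model with bounded noise, simultaneously at all slopes of a given
compact set. With two heights per cell, we construct a model that has
the hydrodynamic equation of domino shuffling and whose fluctuations at
zero slope are of order $t^{1/3}$. In these examples the heights within
a cell separate sublinearly in time. The criterion is not decided here
for models in which all local height differences are tight.
\end{abstract}

\section{Introduction}

This work is about Markov evolutions of height functions on $\Z^2$, and
about how much of their fluctuations can be read from their law of
large numbers. An interface started from a plane of slope
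$\rho\in\R^2$ typically advances at a deterministic speed $v(\rho)$.
More general profiles, observed on scales of space and time of the same
order, follow the equation
\begin{equation}\label{eq:HJ}
  \partial_t f=v(\nabla f).
\end{equation}
Fluctuations are measured by two exponents. For the planar initial
condition, the standard deviation of the height at time $t$ is
$t^{\beta+o(1)}$, with $\beta$ the \emph{growth exponent}. After the
limit $t\to\infty$, the standard deviation of the height difference
between two points at distance $r$ is $r^{\alpha+o(1)}$, with $\alpha$
the \emph{roughness exponent}. For the linear Edwards-Wilkinson (EW)
equation in two dimensions, both variances are logarithmic.

A perturbative analysis of the KPZ equation led Wolf \cite{Wolf} to
relate the exponents to the Hessian of $v$. Borodin and Toninelli
\cite[Conjecture 1.1]{BT} formulate the prediction for growth models
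as follows.

\begin{conj}\label{conj}
At a slope where $\det D^2v(\rho)>0$, both $\alpha$ and $\beta$ are
non-zero. At a slope where $\det D^2v(\rho)\le0$, both vanish.
\end{conj}

The two cases are called the Isotropic and the Anisotropic KPZ (AKPZ)
class. The conjecture does not specify a class of models, and some
restriction is clearly needed. Noise with long-range correlations
changes the exponents \cite{MHKZ}. The sum of two unrelated interfaces
inherits the larger of their exponents, but in general it obeys no
closed equation \eqref{eq:HJ}. Independent one-dimensional interfaces,
one on each row of $\Z^2$, have $\beta>0$, but they only concern the
degenerate case $\det D^2v=0$.

It is natural, then, to ask that the noise be independent in space and
time, that the rule be of finite range and constant in time, that
\eqref{eq:HJ} describe the whole system, and that $D^2v$ be
non-degenerate. One may also ask that the dynamics be
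\emph{attractive}, \emph{i.e.,} that it preserve the pointwise order
of height functions. This excludes instabilities, and it is the usual
hypothesis in derivations of \eqref{eq:HJ}; see \cite{Reza,CS}. We show
that these requirements together imply neither half of
Conjecture~\ref{conj}.

\subsection{Earlier work on the criterion}

The rigorous evidence for the anisotropic half comes from models with
explicit stationary states: the Gates-Westcott model \cite{PS}, the
lozenge dynamics of \cite{BF,T15}, the driven domino dynamics of
\cite{T15,CFT}, and domino shuffling \cite{CT,Zhang}. For each of them
the speed is saddle-shaped and the fluctuations are at most
logarithmic. Borodin and Toninelli \cite{BT} explained the first of
these facts. They proved that $\det D^2v\le 0$ whenever \eqref{eq:HJ}
preserves the Euler-Lagrange equation of a non-degenerate surface
tension.

One part of the original picture is already known to fail. The
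stationary AKPZ equation is logarithmically superdiffusive \cite{CET},
so its non-linearity is not negligible. This does not affect the values
of the exponents.

For the isotropic half, simulations give $\beta\approx0.24$
\cite{TFW}, and the change of behavior with the signature was observed
numerically in \cite{HHA}. In the critical weak-noise window, the
isotropic equation has a non-Gaussian limit \cite{Crit}. We know of no
earlier attractive counterexample with a non-degenerate Hessian.

Systems of several coupled interfaces have a long history in physics;
see, \emph{e.g.,} \cite{EK}. Closest to Section \ref{sec:dimer} is
non-equilibrium wetting \cite{TGM,HLMP}, where a KPZ interface detaches
from a wall when the two speeds coincide. We borrow this mechanism.
What we add is that, if the wall is itself a growing interface,
detachment can take place without leaving any trace in $v$.

\subsection{Separating the speed from the fluctuations}

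Our models carry a fixed number of heights, or \emph{layers}, above each
site. By interleaving the layers one obtains a single height function on
$\Z^2$, whose rule is periodic in space.

The first result, Theorem \ref{thm:main}, starts from an arbitrary
Lipschitz function $v$ and an arbitrary attractive one-layer model with
bounded noise. It produces an attractive three-layer model. All three
layers follow \eqref{eq:HJ} with the given $v$, while the middle one
fluctuates like the given model. As a consequence
(Corollary~\ref{cor}), the speed $\rho_1^2+\rho_2^2$ is compatible with
logarithmic fluctuations, and the speed $\rho_2^2-\rho_1^2$ with power
laws, on an arbitrarily large set of slopes. The idea is that the outer
layers bound a corridor of width about $t/\log t$. A force of order one,
spread over this width, can impose any speed on the middle layer, yet it
is almost constant on the scale of the fluctuations.

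The second result, Theorem \ref{thm:film}, uses no slowly varying force.
It concerns a film lying on an interface that evolves by domino
shuffling, and the rule for the film involves only maxima, minima and
sums. The hydrodynamic equation is exactly that of domino shuffling, one
of the motivating examples of \cite{BT}. The growth exponent vanishes at
every interior slope except $\rho=0$, where it equals $1/3$. At that
slope $v$ is analytic and $\det D^2v<0$.

Let us state plainly what is not proved. At the slopes where the
conjecture fails, the distance between layers is $o(t)$ but is not
tight. In our explicit power-law examples the same is true of height
differences between rows. In the isotropic counterexample, the outer
layers carry no noise. Thus we neither prove nor disprove the conjecture
for the KPZ equation, for attractive one-layer models, or for attractive
models whose local height differences are all tight. Our results show
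that a proof for such models must use that extra structure. Locality,
independence of the noise, attractiveness and complete knowledge of the
hydrodynamic equation are not enough.

\section{Arbitrary speed with prescribed fluctuations}
\label{sec:general}

We write $|x|$ for the supremum norm on $\Z^2$. A \emph{$k$-layer rule}
is a sequence $\Phi_1,\Phi_2,\dots$ of random maps acting on functions
$h:\Z^2\times\{1,\dots,k\}\to\R$, of the form
\[
  (\Phi_th)(x,i)=\phi_i\Big(\big(h(x+y,j)\big)_{|y|\le R,\,j\le k},\
  \big(\omega_t(x+y)\big)_{|y|\le R}\Big).
\]
Here $R$ is finite, the variables $\omega_t(x)$ are i.i.d., and we
require $\Phi_t(h+c)=\Phi_th+c$ for constants $c$. The associated
process is $h_t=\Phi_th_{t-1}$. The rule is \emph{bounded} if
$|\Phi_t0|$ is bounded by a constant, and \emph{attractive} if
$h\le h'$ implies $\Phi_th\le\Phi_th'$. Attractive rules satisfy
\begin{equation}\label{eq:contr}
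  |\Phi_th-\Phi_th'|(x,i)\le\max_{|y-x|\le R,\ j\le k}|h-h'|(y,j).
\end{equation}

We say that the rule has a \emph{hydrodynamic limit with speed $v$} if
the following holds for every Lipschitz $f_0:\R^2\to\R$. When all layers
start from $Lf_0(\cdot/L)$, one has for every $i$, $t$ and $x$
\begin{equation}\label{eq:hydro}
  L^{-1}h_{\lfloor Lt\rfloor}(\lfloor Lx\rfloor,i)\longrightarrow f(t,x)
  \qquad\text{in probability as }L\to\infty,
\end{equation}
where $f$ is the viscosity solution of \eqref{eq:HJ} with initial
condition $f_0$.

The \emph{flat initial condition of slope $\rho$} is the one where every
layer equals $\rho\cdot x$. The law of the fluctuations is then
invariant under translations, so the choice of a moving frame in the
definition of $\beta$ is immaterial. To compare models about which
nothing explicit is known, we use the width of a layer $g$,
\[
  \mathcal W_t(g)=\E\max_{s\le t,\ |x|\le t}|g_s(x)-\E g_s(x)|.
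\]

\begin{thm}\label{thm:main}
Let $v:\R^2\to\R$ be Lipschitz, let $N\subset\R^2$ be compact, and let
$\Phi$ be a bounded attractive one-layer rule. There is a bounded
attractive three-layer rule, with layers $(a,h,c)$, that has the
following properties.
\begin{enumerate}
\item It has a hydrodynamic limit with speed $v$.
\item There are $K>0$ and numbers $\epsilon_t\in(0,1)$, with
$\epsilon_t\sim K(\log t)/t$, such that for every $\rho\in N$ the process
started flat at slope $\rho$ satisfies
\begin{equation}\label{eq:exact}
  h_t(x)=(1-\epsilon_t)\,(\Phi_th_{t-1})(x)
  +\epsilon_t\big(\rho\cdot x+t\,v(\rho)\big).
\end{equation}
\item Let $g$ be the process with rule $\Phi$ and the same flat initial
condition. There is an integer $C$ such that, for all $\rho\in N$ and
$t\ge2$,
\begin{equation}\label{eq:widths}
  \mathcal W_t(h)\le4\,\mathcal W_{Ct}(g),\qquad
  \mathcal W_t(g)\le C(\log t)\,\mathcal W_{Ct}(h).
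\end{equation}
\end{enumerate}
\end{thm}

When $\Phi$ is linear, \eqref{eq:exact} can be solved and one obtains the
variances themselves.

\begin{cor}\label{cor}
For every Lipschitz $v$ and compact $N$, there are two bounded attractive
three-layer rules, both with hydrodynamic speed $v$, that behave as
follows when started flat at any slope $\rho\in N$.
\begin{itemize}
\item For the first, $\Var h_t(0)\sim\pi^{-1}\log t$. The gradients of
$h_t$ converge in law to a field of mean slope $\rho$, for which
$\Var(h(x)-h(0))\sim4\pi^{-1}\log|x|$. Thus $\alpha=\beta=0$.
\item For the second, $\Var h_t(0)=t^{1/2+o(1)}$. The gradients of $h_t$
along rows converge in law to a field for which
$\Var(h(ne_1)-h(0))\sim2|n|$. Thus $\beta=1/4$, and $\alpha=1/2$ along
rows.
\end{itemize}
\end{cor}

Choosing $v(\rho)=\rho_1^2+\rho_2^2$ on $N$ in the first case, and
$v(\rho)=\rho_2^2-\rho_1^2$ on $N$ in the second, contradicts the two
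halves of Conjecture \ref{conj}.

\begin{rem}
One may also take $(\Phi_th)(x)=\max_{|y|\le1}h(x+y)+\omega_t(x)$ with
bounded $\omega$. This is directed last passage percolation in dimension
$2+1$, a standard candidate for the isotropic class. By
\eqref{eq:widths}, its width exponent is realized with any
saddle-shaped speed.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R\ge1$ be the range of $\Phi$. For $\rho\in N$ put
\[
  T_t\eta=\Phi_t(\ell_\rho+\eta)-\ell_\rho,\qquad \ell_\rho(x)=\rho\cdot x.
\]
This is again an attractive rule of range $R$. By \eqref{eq:contr} and
the boundedness of $\Phi$, we can fix $K\ge3$ such that
\begin{equation}\label{eq:K}
  \|T_t0-v(\rho)\|_\infty\le K\qquad\text{for all }\rho\in N.
\end{equation}

\emph{The rule.} Let $r\ge1$ be an integer that is at least twice the
Lipschitz constant of $v$, and consider the Lax-Friedrichs scheme
\begin{multline*}
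  (\Psi z)(x)=\frac14\sum_{i=1}^2\big(z(x+re_i)+z(x-re_i)\big)\\
  +v\Big(\frac{z(x+re_1)-z(x-re_1)}{2r},\frac{z(x+re_2)-z(x-re_2)}{2r}\Big).
\end{multline*}
By the choice of $r$ it is attractive, and
$\Psi\ell_\rho=\ell_\rho+v(\rho)$. Define also
\[
  W(w)=\bar w+\frac1{\log\bar w},\qquad\bar w=\max(w,K).
\]
This function is non-decreasing, $1$-Lipschitz and larger than $K$. At
any stage of the update, $m=(a+c)/2$ and $w=(c-a)/2$ denote the current
midpoint and half-width at a site. One time step consists of three
operations, performed in this order:
\begin{enumerate}
\item[(A)] replace $(a,h,c)$ by $(\Psi a,\Phi_th,\Psi c)$;
\item[(B)] at each site, replace $(a,c)$ by $(m-W(w),m+W(w))$;
\item[(C)] at each site, replace $h$ by
\[
  F(a,h,c)=\begin{cases}
  a+K&\text{if }h\le a,\\
  m+(1-K/w)(h-m)&\text{if }a\le h\le c,\\
  c-K&\text{if }h\ge c.
  \end{cases}
\]
\end{enumerate}
The resulting rule is bounded, has finite range and commutes with the
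addition of constants.

We check that it is attractive. For (A) this is clear. In (B), the
derivatives of $m\pm W(w)$ with respect to $a$ and $c$ are of the form
$(1\pm W')/2\ge0$. Operation (C) is applied only on the convex set
$\{w>K\}$. There $F$ is continuous, and it is non-decreasing in the two
outer regions. In the middle region $|h-m|\le w$, so that
\begin{gather*}
  \partial_hF=1-\frac Kw\ge0,\qquad
  \partial_aF=\frac K{2w}\Big(1-\frac{h-m}w\Big)\ge0,\\
  \partial_cF=\frac K{2w}\Big(1+\frac{h-m}w\Big)\ge0.
\end{gather*}

\emph{Proof of (1).} Start all layers from $z_0$ and set
$z_t=\Psi^tz_0$. Since $\Psi$ commutes with constants, induction gives
\[
  a_t=z_t-w_t,\qquad c_t=z_t+w_t,\qquad w_0=0,\quad w_t=W(w_{t-1}).
\]
The sequence $w_t$ increases to infinity, and the increments of
$w_t\log w_t$ tend to $1$. Hence $w_t\sim t/\log t$. Operation (C) leaves
$h_t$ between $a_t$ and $c_t$, so all layers are within $w_t=o(t)$ of
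$z_t$. The scheme $\Psi$ is monotone and consistent with \eqref{eq:HJ}.
By the theorem of Crandall and Lions \cite{CL}, the rescaled $z$
converges to the viscosity solution for bounded Lipschitz initial data.
The finite speed of propagation removes the boundedness assumption.

\emph{Proof of (2).} Now $z_t=\ell_\rho+tv$, with $v=v(\rho)$. Put
$\eta_t=h_t-z_t$ and $\epsilon_t=K/w_t$. We claim that, for all $t\ge1$,
\begin{equation}\label{eq:inside}
  \|\eta_{t-1}\|_\infty\le w_t-K.
\end{equation}
This is true for $t=1$. Suppose that it holds at time $t$. Just before
operation (C) we have $h-m=T_t\eta_{t-1}-v$, which is bounded by $w_t$
because of \eqref{eq:contr} and \eqref{eq:K}. The middle formula for $F$
therefore applies at every site, and
\begin{equation}\label{eq:eta}
  \eta_t=(1-\epsilon_t)(T_t\eta_{t-1}-v).
\end{equation}
It follows that $\|\eta_t\|_\infty\le w_t-K\le w_{t+1}-K$. This proves
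\eqref{eq:inside} for all $t$, and \eqref{eq:eta} is \eqref{eq:exact}.

\emph{Proof of (3).} Let $X_s=g_s-\ell_\rho$, so that $X_s=T_sX_{s-1}$,
and let $\mu_s=\E X_s(0)$. Fix $t$ and set
\[
  \Lambda_s=\{x:|x|\le t+R(t-s)\},\qquad
  M=\max_{s\le t}\max_{\Lambda_s}|X_s-\mu_s|.
\]
Define constants by $b_0=0$ and
$b_s=(1-\epsilon_s)(b_{s-1}-v)-\epsilon_s\mu_s$. We claim that
$|\eta_s-X_s-b_s|\le M$ on $\Lambda_s$. If this holds at time $s-1$, then
\eqref{eq:contr} gives $T_s\eta_{s-1}=X_s+b_{s-1}+\theta$ on $\Lambda_s$,
with $|\theta|\le M$. By \eqref{eq:eta},
\[
  \eta_s-X_s-b_s=(1-\epsilon_s)\theta-\epsilon_s(X_s-\mu_s),
\]
and the claim follows. Thus $\eta_s$ is within $2M$ of a non-random
constant on $\Lambda_s$, and within $2M+2\E M$ of its mean. This gives
$\mathcal W_t(h)\le4\E M\le4\mathcal W_{(R+1)t}(g)$.

For the converse, let $X'_t=0$ and $X'_s=T_sX'_{s-1}$ for $t<s\le2t$.
This process has the law of $(X_{s-t})$. Let $\nu_s=\E\eta_s(0)$ and
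\[
  \Lambda'_s=\{x:|x|\le t+R(2t-s)\},\qquad
  M'=\max_{t\le s\le2t}\max_{\Lambda'_s}|\eta_s-\nu_s|.
\]
With $\kappa_s=\epsilon_s/(1-\epsilon_s)$, equation \eqref{eq:eta} reads
\[
  T_s\eta_{s-1}=\eta_s+(\kappa_s\nu_s+v)+\kappa_s(\eta_s-\nu_s).
\]
Set $b'_t=-\nu_t$ and $b'_s=b'_{s-1}+\kappa_s\nu_s+v$. Induction and
\eqref{eq:contr} yield
\[
  |X'_s-\eta_s-b'_s|\le M'\Big(1+\sum_{j=t+1}^s\kappa_j\Big)
  \qquad\text{on }\Lambda'_s.
\]
Since $\sum_{j=t+1}^{2t}\kappa_j=O(\log t)$, the field $X'_s$ is within
$O(M'\log t)$ of a non-random constant on $\Lambda'_s$. Taking
expectations as before proves the second inequality in
\eqref{eq:widths}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply the theorem to Hammersley's harness rule \cite{Ham},
\[
  \Phi_th=Ph+\omega_t,
\]
where $P$ is the kernel of a symmetric finite-range random walk and the
$\omega_t(x)$ are uniform signs. Write $p_n(x)=P^n(0,x)$. Iterating
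\eqref{eq:exact} gives
\begin{equation}\label{eq:sum}
  h_t-\E h_t=\sum_{n=0}^{t-1}q_{t,n}\,P^n\omega_{t-n},\qquad
  q_{t,n}=\prod_{s=t-n}^t(1-\epsilon_s).
\end{equation}
Also $\E h_t(x)-\E h_t(0)=\rho\cdot x$. We have $0\le q_{t,n}\le1$, and
$q_{t,n}\to1$ uniformly in $n\le t/(\log t)^2$. Therefore
\begin{equation}\label{eq:var}
  (1-o(1))\sum_{n\le t/(\log t)^2}p_{2n}(0)\le\Var h_t(0)
  \le\sum_{n<t}p_{2n}(0).
\end{equation}
Suppose that the series
$\mathfrak a(x)=\sum_{n\ge0}(p_{2n}(0)-p_{2n}(x))$, whose terms are
non-negative, is finite. Reverse the time index of the noise in
\eqref{eq:sum} and use dominated convergence in $L^2$. One finds that
$h_t(x)-h_t(0)$ converges in law, jointly for such $x$, to
\[
  \rho\cdot x+\sum_{n\ge0}\big(P^n\omega_n(x)-P^n\omega_n(0)\big).
\]
This is the stationary gradient field of the harness process, and its
variance is $2\mathfrak a(x)$.

For the first rule, let the walk stay put with probability $1/2$ and
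otherwise move to one of its four neighbors. The local limit theorem and
the asymptotics of the potential kernel \cite[Chapters 2 and 4]{LL} give
$p_{2n}(0)\sim(\pi n)^{-1}$ and $\mathfrak a(x)\sim2\pi^{-1}\log|x|$.
For the second, let it stay put with probability $1/2$ and otherwise
move by $\pm e_1$. Then $p_{2n}(0)\sim(2\pi n)^{-1/2}$ and
$\mathfrak a(ne_1)\sim|n|$. Together with \eqref{eq:var}, these give the
assertions.
\end{proof}

\section{Domino shuffling: a film with growth exponent $1/3$}
\label{sec:dimer}

We now place a film $B_t$ on top of an autonomous attractive growth
process $A_t$, the \emph{substrate}. As is usual for dimer models, the
heights of the substrate may be restricted to a discrete set of
admissible functions, and its rule need only commute with a sublattice
of horizontal and vertical translations. Its possible slopes form a
compact convex set $N$ with $0$ in the interior. A \emph{flat} initial
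condition is now an admissible function at bounded distance from
$\rho\cdot x$.

We use three properties of the substrate. They are verified for domino
shuffling in Section \ref{sec:check}.
\begin{enumerate}
\item[(S1)] The increments of $A$ in space and in time are uniformly
bounded. The limit \eqref{eq:hydro} holds for admissible initial
conditions that approximate a profile with gradient in $N$, and the
speed $v$ is continuous on $N$.
\item[(S2)] One has $v(0)=0$, and there is $\kappa>0$ such that
$v(\rho)>-\kappa\rho_1^2$ for all $\rho\in N\setminus\{0\}$.
\item[(S3)] For a flat initial condition with slope $\rho$ in the
interior of $N$, and for every fixed $R$, the variable
\[
  D_t(x)=\max_{s\le t,\ |y-x|\le Rt}|A_s(y)-\rho\cdot y-s\,v(\rho)|
\]
satisfies $\sup_x\E D_t(x)^2\le t^{o(1)}$.
\end{enumerate}
Since $N$ is bounded, (S2) allows us to fix an integer $R$ so large that
\begin{equation}\label{eq:tangent}
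  u(\rho):=1-\sqrt{1+R^2\rho_1^2}<v(\rho)
  \qquad\text{for all }\rho\in N\setminus\{0\}.
\end{equation}
Let $\omega_t(x)$ be independent exponential variables of mean one,
independent of the substrate. The film is defined by $B_0=A_0$ and
\begin{equation}\label{eq:film}
  B_t(x)=\max\Big\{A_t(x),\
  \min_{\pm}B_{t-1}(x\pm Re_1)+2-\omega_t(x)\Big\}.
\end{equation}
The pair $(A,B)$ evolves by an attractive finite-range rule. The function
$u$ is the speed that the film would have without the substrate. By
\eqref{eq:tangent}, its graph touches that of $v$ from below, at the
single slope $0$.

\begin{thm}\label{thm:film}
Assume (S1)--(S3). In particular, $A$ may be domino shuffling with
uniform weights, for which $v$ is analytic near $0$, $Dv(0)=0$ and
$\det D^2v(0)<0$.
\begin{enumerate}
\item The film has the same hydrodynamic limit as the substrate.
\item For a flat initial condition with slope $\rho\ne0$ in the interior
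of $N$, one has $\sup_x\Var B_t(x)\le t^{o(1)}$.
\item For a flat initial condition with slope $0$, there are $c,C>0$
such that, for all large $t$,
\[
  c\,t^{2/3}\le\Var B_t(0)\le C\,t^{2/3}.
\]
\end{enumerate}
\end{thm}

We recall what we need about planar last passage percolation with
exponential weights of mean one. Consider paths with $n$ vertices that
start at the origin and make transversal steps $\pm1$. Let $L_n$ be the
largest total weight of such a path, with $L_0=0$. Let $G_n\le L_n$ be
the largest weight when the endpoint is fixed at $0$ or $1$, according
to parity.
\begin{enumerate}
\item[(P1)] The largest weight of a path ending at $\sigma n+o(n)$,
divided by $n$, converges in $L^1$ to $1+\sqrt{1-\sigma^2}$, for
$|\sigma|\le1$ \cite{Rost,Martin}.
\item[(P2)] There are $c,C>0$ such that, for all $n\ge1$ and $s\ge0$,
\[
  \Prob(G_n\le2n-sn^{1/3})+\Prob(L_n\ge2n+sn^{1/3})\le Ce^{-cs}.
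\]
This follows from the tail bounds of \cite{LR}, since both variables are
distributed as multiples of the top eigenvalue of a Laguerre ensemble
\cite{Joh,BGHK}.
\item[(P3)] The variable $n^{-1/3}(L_n-2n)$ converges in law to a
positive multiple of a GOE Tracy-Widom variable, whose support is all of
$\R$; see, \emph{e.g.,} \cite{FO}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:film}]
Fix $(t,x)$. A \emph{path} is a sequence $\gamma_0=x,\gamma_1,\dots,\gamma_t$
with steps $\pm Re_1$, and we set
\[
  S_n(\gamma)=\sum_{k=0}^{n-1}\big(2-\omega_{t-k}(\gamma_k)\big).
\]
Since the maximum distributes over the minimum, induction on
\eqref{eq:film} gives
\begin{equation}\label{eq:minmax}
  B_t(x)=\min_\gamma\ \max_{0\le n\le t}
  \big[A_{t-n}(\gamma_n)+S_n(\gamma)\big].
\end{equation}
Note that $S_n$ increases by at most $2$ per step. We also have
\begin{equation}\label{eq:legendre}
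  u(\rho)=\min_{|\sigma|\le1}\big[I(\sigma)+R\sigma\rho_1\big],
  \qquad I(\sigma)=1-\sqrt{1-\sigma^2}.
\end{equation}
By (P1), $I(\sigma)$ is the asymptotic minimum of $S_n/n$ over paths of
average velocity $R\sigma e_1$.

\emph{Proof of (1).} As $B\ge A$, only an upper bound is needed. Let $f$
be the hydrodynamic limit of $A$. Its spatial gradient lies in the convex
set $N$, where $v\ge u$. Hence $f$ is a viscosity supersolution of
$\partial_tf=u(\nabla f)$. The comparison principle and the Hopf-Lax
formula for the concave function \eqref{eq:legendre} (see \cite{BCD})
give, for $0<\tau\le t$,
\[
  f(t,x)\ge\min_{|\sigma|\le1}
  \big[f(t-\tau,x+R\sigma\tau e_1)+\tau I(\sigma)\big].
\]
Fix a macroscopic point $(t,x)$ and an integer $J$, and let $\tau=t/J$.
Applying the inequality $J$ times, we find
$\sigma_1,\dots,\sigma_J\in[-1,1]$ and points
$x_j=x+R\tau(\sigma_1+\dots+\sigma_j)e_1$ such that
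\begin{equation}\label{eq:polygon}
  f(t-j\tau,x_j)+\tau\sum_{i=1}^jI(\sigma_i)\le f(t,x),
  \qquad 0\le j\le J.
\end{equation}
At scale $L$, choose a path from $\lfloor Lx\rfloor$ that is within
$O(1)$ of $Lx_j$ at step $n_j=\lfloor Lj\tau\rfloor$, and that minimizes
the increment of $S$ between consecutive steps $n_j$. By (S1), (P1) and
\eqref{eq:polygon}, the bracket in \eqref{eq:minmax} is at most
$Lf(t,x)+o(L)$ in probability at each $n_j$. Between these steps it
increases by at most $CL\tau$, because $A$ has bounded increments.
Letting $L\to\infty$ and then $J\to\infty$ proves (1).

\emph{Proof of (2).} For an integer $k$, let
\[
  \xi=\min_\gamma\big[S_k(\gamma)+\rho\cdot(\gamma_k-\gamma_0)
  -k\,v(\rho)\big],
\]
the minimum being over paths with $k$ steps. By (P1), \eqref{eq:legendre}
and \eqref{eq:tangent},
\[
  \limsup_{k\to\infty}k^{-1}\E\xi\le u(\rho)-v(\rho)<0.
\]
Fix $k$ with $\E\xi<0$, and build a path by concatenating such minimizers
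in successive blocks of $k$ steps. The last, incomplete block is chosen
arbitrarily. Each block uses fresh weights, so the contributions of the
complete blocks are i.i.d.\ copies of $\xi$. They are bounded above and
have negative mean. The maximum $Z\ge0$ of their partial sums therefore
has an exponential tail, uniformly in $t$. Using this path in
\eqref{eq:minmax}, together with $B\ge A$, we obtain
\[
  -D_t(x)\le B_t(x)-\rho\cdot x-t\,v(\rho)\le D_t(x)+Z+Ck.
\]
The claim follows from (S3).

\emph{Proof of (3).} Take $x=0$ and put
\[
  Y_t=\min_\gamma\max_{0\le n\le t}S_n(\gamma)\ge0.
\]
By \eqref{eq:minmax} we have $|B_t(0)-Y_t|\le D_t(0)$. In view of (S3),
it is enough to prove the two variance bounds for $Y_t$.

Let $\gamma$ be the path of largest weight among those whose last
weighted vertex $\gamma_{t-1}$ is $0$ or $Re_1$, according to parity.
Then $S_t(\gamma)=2t-G_t$. Let $L'_m$ be the largest weight of a path with
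$m$ vertices that starts from this last vertex and runs in the opposite
time direction. The final $m$ weighted vertices of $\gamma$ form one such
path, so
\[
  S_{t-m}(\gamma)\le S_t(\gamma)+L'_m-2m.
\]
Consequently
\begin{equation}\label{eq:upper}
  Y_t\le(2t-G_t)+\max_{0\le m\le t}(L'_m-2m).
\end{equation}

We control the maximum by the argument of Ottaviani's inequality. By
(P2) and $L_n\ge G_n$, there is $C_0$ such that
\[
  \Prob(L_n\ge2n-C_0t^{1/3})\ge\tfrac12\qquad\text{for all }n\le t.
\]
For $b>0$, stop at the first $m\le t$ for which $L'_m-2m\ge b$. If $m<t$,
continue the maximizing path by one fixed step and then by the best path
with $t-m$ vertices. The continuation uses fresh weights, so its weight
has the law of $L_{t-m}$. It follows that
\[
  \Prob\Big(\max_{m\le t}(L'_m-2m)\ge b\Big)
  \le2\,\Prob\big(L_t-2t\ge b-C_0t^{1/3}\big).
\]
With (P2) and \eqref{eq:upper}, this gives $\E Y_t^2\le C_1^2t^{2/3}$
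for some $C_1>0$. The upper bound is proved, and moreover
$\E Y_t\le C_1t^{1/3}$.

For the lower bound, keep only the term $n=t$ in the definition of $Y_t$.
This gives $Y_t\ge2t-L_t$. By (P3), there is $c_1>0$ such that, for all
large $t$,
\[
  \Prob\big(Y_t\ge2C_1t^{1/3}\big)\ge c_1.
\]
On this event $Y_t-\E Y_t\ge C_1t^{1/3}$, whence
$\Var Y_t\ge c_1C_1^2t^{2/3}$.
\end{proof}

\subsection{The domino substrate}
\label{sec:check}

It remains to verify (S1)--(S3) for domino shuffling on the whole plane
with uniform weights. The following facts are proved in \cite{Zhang};
see also \cite{CT}. The height process is attractive, has finite range
and has bounded increments. It satisfies the hydrodynamic limit, and the
ergodic Gibbs measures $\pi_\rho$ of domino tilings are stationary for
its gradients. This gives (S1).

With the usual normalization of domino heights,
$N=\{|\rho_1|+|\rho_2|\le2\}$. Subtract $t\,v(0)$ from the height, and
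exchange the axes if necessary. The speed computed in \cite{Zhang} then
takes the form
\[
  v(\rho)=c_0\arcsin\Big(\sin^2\frac{\pi\rho_2}4-\sin^2\frac{\pi\rho_1}4\Big),
\]
where $c_0>0$ depends on the unit of time. This function is analytic near
$0$, and its expansion begins with $c_0(\pi/4)^2(\rho_2^2-\rho_1^2)$. So
$Dv(0)=0$ and $\det D^2v(0)<0$. Furthermore,
\[
  v(\rho)\ge-c_0\arcsin\Big(\sin^2\frac{\pi\rho_1}4\Big)
  \ge-\frac{c_0\pi^3}{32}\,\rho_1^2,
\]
and $v(0,\rho_2)>0$ for $\rho_2\ne0$. This gives (S2).

For (S3) we use two properties of $\pi_\rho$ at interior slopes.
Covariances of local observables are $O(|x-y|^{-2})$ \cite{KOS}. The
centered moment of order $2k$ of the height difference between $x$ and
$y$ is at most $C_k\log^k(2+|x-y|)$ \cite{LT}.

Fix $\delta>0$ and let $Q$ be the box of radius $t^3$ around $x$. Let
$\widetilde A$ be the stationary process, driven by the same noise as
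$A$, with $\widetilde A_0(x)=\rho\cdot x+O(1)$. At each time, the one-step
increment of $\widetilde A$ at a site is a bounded local function of the
tiling and of the fresh noise. Its average over $Q$ has mean
$v(\rho)+O(t^{-3})$ and variance $O(t^{-6}\log t)$. By Chebyshev's
inequality, with probability $1-O(t^{-2})$ all these averages up to time
$t$ are within $1/t$ of $v(\rho)$. By the moment bound and a union bound,
with probability $1-O(t^{-2})$ the oscillation of
$\widetilde A_s(y)-\rho\cdot y$ over $Q$ is at most $t^\delta$ for every
$s\le t$. On the intersection of the two events,
\[
  |\widetilde A_s(y)-\rho\cdot y-s\,v(\rho)|\le Ct^\delta
  \qquad\text{for }y\in Q,\ s\le t.
\]
In particular, $A_0$ and $\widetilde A_0$ differ by $O(t^\delta)$ on $Q$.
By attractiveness and the finite range of the rule, $A_s$ and
$\widetilde A_s$ differ by $O(t^\delta)$ on $\{|y-x|\le Rt\}$ for all
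$s\le t$. Thus $D_t(x)=O(t^\delta)$ with probability $1-O(t^{-2})$. Since
$D_t(x)=O(t)$ always, we get $\E D_t(x)^2=O(t^{2\delta})$ uniformly in
$x$, which is (S3).

\end{document}
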